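\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,mathrsfs}
\newcommand{\sx}{\mathscr{X}}
\newcommand{\sw}{\mathscr{W}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\scd}{\mathscr{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Qpb}{\overline{\mathbf{Q}_p}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\begin{document}

\title{Eigenvarieties, induced Galois representations,\\ and the non-abelian Leopoldt conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the dimension of the eigenvariety for $\GL_n/F$ at a noncritical cuspidal point whose Galois representation is induced from an extension $L/F$. If the nearby Galois representations have the expected Sen weights, the dimension is less than that of weight space by at least the $p$-adic rank of the relative units of $L/F$. With the recently announced proof of Leopoldt's conjecture, this gives the dimension conjecture of Hida and Urban at noncritical monomial points over CM fields, in every rank and in arbitrarily large defect, under splitting and residual hypotheses. The conjecture follows on a Zariski-open neighborhood of each such point, and these neighborhoods can contain infinitely many non-CM forms. We do not prove the conjecture in general.
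\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The dimension of eigenvarieties}

For a group with discrete series, a sufficiently general cohomological automorphic form moves in a $p$-adic family with as many parameters as there are weights. For other groups the families are smaller. Hida \cite{Hid} and Urban \cite{Urb} predicted exactly how much smaller, and their prediction is known as the non-abelian Leopoldt conjecture.

Let $p$ be a prime, let $F$ be a number field with $r_1$ real and $r_2$ complex places, and put $\G=\mathrm{Res}_{F/\Q}\GL_n$. For each tame level $K^p$, Hansen \cite{Han} uses overconvergent cohomology to construct an eigenvariety $\sx=\sx_{\G,K^p}$ with a weight map $w:\sx\to\sw$. The defect of $\G$ is
\[
l(\G)=r_1\left(\lceil n/2\rceil-1\right)+r_2(n-1).
\]
We take the conjecture in the form given in \cite[Conjecture 1.1.4]{Han}.

\textbf{Conjecture 1.1.1 (Hida, Urban).} \emph{If $x$ is a strongly interior, noncritical, regular classical point, then all irreducible components of $\sx$ through $x$ have dimension $\dim\sw-l(\G)$.}

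Newton proved that these components have dimension at least $\dim\sw-l(\G)$. Hansen proved that they have dimension at most $\dim\sw-1$ when $l(\G)\geq1$ \cite[Theorems 1.1.5 and 1.1.6]{Han}. This settles the case $l(\G)\le1$. Hansen's upper bound comes from the vanishing of cuspidal cohomology in weights which are not self-dual, and that argument saves only one dimension, however large the defect.

We obtain the full saving at monomial points. Call a classical point \emph{cuspidal} if it comes from a cuspidal automorphic representation. Call it \emph{monomial} if its Galois representation $\rho_x$ is induced from a character of $G_L$, for some extension $L/F$ of degree $n$.

\textbf{Theorem 1.1.2.} \emph{Let $F$ be an imaginary CM field which properly contains an imaginary quadratic field, and suppose that $p$ splits completely in $F$. Let $x\in\sx$ be a noncritical cuspidal point such that $\overline\rho_x$ is irreducible and decomposed generic. Suppose that $x$ is monomial, induced from $L$, and that Leopoldt's conjecture holds for $L$ at $p$. Then every irreducible component of $\sx$ through $x$ has dimension $\dim\sw-l(\G)$.}

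Leopoldt's conjecture is a theorem of Brumer \cite{Bru} when $L$ is abelian over $\Q$ or over an imaginary quadratic field. For arbitrary $L$ it follows from the algebraic independence of $p$-adic logarithms, announced in the unrefereed preprint \cite{OAI}; see \S2.3. Granting that theorem, the last hypothesis is always satisfied. We keep it visible because it is the only place where \cite{OAI} enters.

The conclusion of the theorem is Zariski-open on $\sx$, and the components through a monomial point need not consist of monomial points. This gives cases of the conjecture for forms without complex multiplication.

\textbf{Theorem 1.1.3.} \emph{Let $g$ be a newform of weight $k\geq3$ and level $N$, with complex multiplication by $M$. Let $p\geq5$ be a prime inert in $M$, with $p\nmid N$ and $(p+1)\nmid(k-1)$. Let $F$ be a field as in Theorem 1.1.2 which is Galois and solvable over $\Q$, and suppose that Leopoldt's conjecture holds for $FM$ at $p$. Then a Coleman family through $g$ contains infinitely many non-CM classical forms whose base changes to $F$ satisfy the hypotheses and the conclusion of Conjecture 1.1.1.}

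Here the defect is $[F:\Q]/2$. For abelian $F$ the theorem uses only Brumer's result.

\subsection{Units and Sen weights}

Theorem 1.1.2 is the case of equality in a bound which holds for all induced points. For $\tau:F\to\Qpb$ and $1\le i\le n$, define $k_{\tau,i}\in\sco(\sw)$ by
\[
\lambda(\mathrm{diag}(t_1,\dots,t_n))=\exp\Big(\sum_{\tau,i}k_{\tau,i}(\lambda)\log_p\tau(t_i)\Big)
\]
for $t_i\in(\mathcal O_F\otimes\Z_p)^\times$ close to $1$. We also regard the $k_{\tau,i}$ as functions on $\sx$.

\textbf{Definition 1.2.1.} \emph{A point $x$ is} Sen-compatible \emph{if, after a finite extension of scalars, there are an affinoid neighborhood $U$ of $x$ in $\sx^{\mathrm{red}}$, a finite set of places $S$, and a continuous representation $\rho_U:G_{F,S}\to\GL_n(\sco(U))$ such that:}
\begin{description}
\item[i.] \emph{For $v\notin S$, the trace of $\rho_U(\mathrm{Frob}_v)$ is the image of the Hecke operator $T_{v,1}$.}
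\item[ii.] \emph{For all $y\in U(\Qpb)$ and all $\tau$, the $\tau$-Sen weights of $\rho_y$ are $k_{\tau,i}(y)+n-i$, $1\le i\le n$.}
\end{description}

This property is expected whenever $\rho_x$ is irreducible (cf.\ \cite[Conjecture 1.2.2]{Han}). In the setting of Theorem 1.1.2 it is known, principally by work of McDonald (Theorem 2.2.1 below). The hypotheses on $F$, $p$ and $\overline\rho_x$ in Theorem 1.1.2 are there so that we may quote this work.

For a number field $L$, let $r(L)$ be the rank of $\mathcal O_L^\times$. Let $r_p(L)$ be the $\Z_p$-rank of the closure of $\mathcal O_L^\times$ in $(\mathcal O_L\otimes\Z_p)^\times$. Leopoldt's conjecture says that $r_p(L)=r(L)$.

\textbf{Theorem 1.2.2.} \emph{Let $F$ be any number field, and let $x$ be a noncritical, cuspidal, Sen-compatible point. Suppose that $\rho_x$ is absolutely irreducible and that $\rho_x\simeq\Ind_{G_L}^{G_F}\sigma$, where $\sigma$ has any dimension. Then every irreducible component of $\sx$ through $x$ has dimension at most}
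\[
\dim\sw-\big(r_p(L)-r_p(F)\big).
\]

The extension $L/F$ need not be Galois. We do not assume that $x$ is ordinary, self-dual, of regular weight, or of multiplicity one. When $\sigma$ is a character we can also describe $\sx$ near $x$. Write $[q,q+l(\G)]$ for the range of degrees of cuspidal cohomology.

\textbf{Theorem 1.2.3.} \emph{In Theorem 1.2.2, suppose that $\sigma$ is a character and that Leopoldt's conjecture holds for $L$ at $p$. Then:}
\begin{description}
\item[i.] \emph{Every irreducible component through $x$ has dimension $\dim\sw-l(\G)$.}
\item[ii.] \emph{The overconvergent cohomology sheaves vanish at $x$ outside degree $q+l(\G)$, and the remaining sheaf is Cohen--Macaulay at $x$.}
\item[iii.] \emph{Suppose that the generalized eigenspace of $x$ in degree $q+l(\G)$ and weight $w(x)$ is one-dimensional. Then $\sx^{\mathrm{red}}$ is smooth at $x$, and $w$ identifies its tangent space with the annihilator $H_L$ of $\mathcal O_L^\times$ defined in \S4.1.}
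\end{description}

The proof compares orders of vanishing along a formal arc through $x$. Suppose the weight first moves at order $a$. Tame Hecke operators act semisimply on cuspidal cohomology, and we deduce that the Galois representation does not move before order $a$. The leading term of the weight is therefore the variation of the Sen weights in a first-order deformation of $\Ind\sigma$. The off-diagonal blocks of such a deformation do not affect Sen weights. The trace of the diagonal block is a homomorphism on $G_L$, so by class field theory it annihilates the units of $L$.

Several of these ideas have a history. The link between automorphic induction, Leopoldt's conjecture and the dimension of Hecke algebras goes back to Hida \cite{Hid}. Calegari and Mazur \cite{CM} use logarithms of units to compute tangent spaces of nearly ordinary deformation rings at Artin representations. Hansen and Thorne \cite{HT} relate Conjecture 1.1.1 to adjoint Selmer groups and $p$-adic regulators, and Barrera Salazar, Graham and Williams \cite{BGW} apply it to $\mathcal L$-invariants. The use of semisimplicity to control the weight map is familiar from proofs of \'etaleness in defect zero (see \cite{BC}); Proposition 3.1.1 is a version for complexes.

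Our results fall well short of Conjecture 1.1.1. If $\rho_x$ is not induced from a proper extension, Theorem 1.2.2 says nothing. At such points the units have to be replaced by conjectural motivic classes for $\mathrm{ad}\,\rho_x(1)$, and we have no control of their regulators. We reach such points only when they lie on a component through a monomial point.

\subsection{Notation and terminology}

We use the notation of \cite{Han} for the distribution modules $\scd_\lambda$ and $\scd_\Omega$, for their cohomology $H^*(K^p,-)$, and for the Hecke algebra $\T(K^p)=\mathcal A_p^+\otimes\T^p(K^p)$. The eigenpacket of $x$ is $\phi_x$, and a subscript $x$ denotes localization at $\ker\phi_x$. A classical point of weight $\lambda$ is \emph{noncritical} if the specialization map from $H^*(K^p,\scd_\lambda)$ to classical cohomology is an isomorphism after this localization \cite[Definition 3.2.3]{Han}.

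We extend scalars to a finite extension $E/\Q_p$, large enough to contain all conjugates of the number fields under discussion. We assume that $x$ and $\sigma$ are defined over $E$. We write $\T$ and $\T^p$ for the two Hecke algebras over $E$, and $E[\epsilon]$ for the dual numbers. Local Artin maps send uniformizers to geometric Frobenius elements. The cyclotomic character has Sen weight $-1$.

\section{Background}

\subsection{Overconvergent cohomology}

Fix a point $x$ of weight $\lambda$. By \cite[\S\S2.1, 3.1, 3.3, 4.3]{Han}, there are an affinoid neighborhood $\Omega$ of $\lambda$, a slope bound $h$, and a bounded complex $C_\Omega$ of finite projective $\sco(\Omega)$-modules with the following properties.
\begin{description}
\item[a)] The cohomology of $C_\Omega$ is $H^*(K^p,\scd_\Omega)_{\le h}$. The cohomology of its fiber at $\lambda$ is $H^*(K^p,\scd_\lambda)_{\le h}$.
\item[b)] For each $T\in\T$, there is a chain endomorphism of $C_\Omega$ inducing $T$ on both of these modules. (Lift $T$ to the Borel--Serre complex, and compose with the inclusion of, and the projection onto, the slope-$\le h$ summand.)
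\item[c)] Let $\T_{\Omega,h}$ be the image of $\T\otimes\sco(\Omega)$ in $\End(H^*(C_\Omega))$. Then $\mathrm{Sp}\,\T_{\Omega,h}$ is a neighborhood of $x$ in $\sx$. Its points over $\lambda$ are the eigenpackets occurring in $H^*(K^p,\scd_\lambda)_{\le h}$.
\end{description}

Put $\Lambda=\widehat\sco_{\sw,\lambda}$ and $R=\widehat\sco_{\sx,x}$. The ring $\Lambda$ is regular of dimension
\begin{equation}\label{dimW}
\dim\sw=n[F:\Q]-r_p(F).
\end{equation}
Its maximal ideal $\m$ is generated by the functions $\kappa_{\tau,i}=k_{\tau,i}-k_{\tau,i}(\lambda)$. Indeed, the $k_{\tau,i}$ are \'etale coordinates on the space of all characters of the compact diagonal torus, and $\sw$ is closed in that space. The ring $R$ is a direct factor of the finite $\Lambda$-algebra $\T_{\Omega,h}\otimes_{\sco(\Omega)}\Lambda$.

The complex $C_\Omega\otimes\Lambda$ is the direct sum of a contractible complex and a complex $C$ of finite free modules whose differentials vanish modulo $\m$. Thus
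\[
H^*(C)=H^*(C_\Omega)\otimes\Lambda,\qquad C/\m C=H^*(K^p,\scd_\lambda)_{\le h}.
\]
By flatness, $\T_{\Omega,h}\otimes\Lambda$ acts faithfully on $H^*(C)$. By b), each $T\in\T$ is represented by a chain endomorphism $\widetilde T$ of $C$ which induces $T$ on $H^*(C)$ and on $C/\m C$.

\textbf{Proposition 2.1.1.} \emph{If $x$ is noncritical and cuspidal, then $H^*(K^p,\scd_\lambda)_x$ is concentrated in degrees $[q,q+l(\G)]$, and $\T^p$ acts on it by scalars.}

\emph{Proof.} By noncriticality, we may work with classical cohomology. Let $\pi$ be the cuspidal representation giving rise to $x$. Classical cohomology decomposes according to cuspidal support \cite{FS}. By the classification theorem of Jacquet and Shalika \cite{JS}, only the summand of $\pi$ survives localization at $x$. The spherical operators act on that summand by scalars. The range of degrees is given by \cite[Lemme 3.14]{Clo}. $\square$

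\subsection{Galois representations and Sen weights}

Let $K/\Q_p$ be finite, let $\tau:K\to E$ be an embedding, and let $A$ be an affinoid $E$-algebra, possibly Artinian. Sen's theory \cite{Sen,BeCo} attaches a monic polynomial $P_\tau(V)\in A[Z]$ to each continuous representation of $G_K$ on a finite free $A$-module $V$. Its degree is the rank of $V$, and its roots are the $\tau$-Sen weights. We use the following properties.
\begin{description}
\item[S1.] The polynomial $P_\tau$ commutes with base change in $A$, and is multiplicative in short exact sequences.
\item[S2.] If $K'/K$ is finite and $\tau'$ extends $\tau$, then $P_{\tau'}(V|G_{K'})=P_\tau(V)$.
\item[S3.] The $\tau$-Sen weight of $\det V$ is the sum of the $\tau$-Sen weights of $V$.
\item[S4.] A character $\chi$ with Sen weights $h_\tau$ satisfies $\chi(\mathrm{Art}_K(u))=\exp(-\sum_\tau h_\tau\log_p\tau(u))$ for $u$ close to $1$.
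\end{description}
For a global representation, an embedding $\tau$ of the number field determines a $p$-adic place, and $P_\tau$ refers to the restriction to that place. By S2 and Mackey's formula,
\begin{equation}\label{mackey}
P_\tau\big(\Ind_{G_L}^{G_F}\sigma\big)=\prod_{\tau'|\tau}P_{\tau'}(\sigma).
\end{equation}

A residual representation $\overline\rho$ is \emph{decomposed generic} \cite[Definition 4.3.1]{ACC} if there is a prime $\ell\neq p$, completely split in $F$, with the following property. For each $v|\ell$, the representation $\overline\rho$ is unramified at $v$, and the eigenvalues $\alpha_i$ of $\overline\rho(\mathrm{Frob}_v)$ satisfy $\alpha_i/\alpha_j\neq\ell$ for $i\neq j$.

\textbf{Theorem 2.2.1 (Scholze, Johansson--Newton, Fu, McDonald).} \emph{Let $F$ be an imaginary CM field which properly contains an imaginary quadratic field, and in which $p$ splits completely. If $\overline\rho_x$ is irreducible and decomposed generic, then $x$ is Sen-compatible.}

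The sources are as follows. Johansson and Newton \cite{JN} deduce from Scholze's theorem \cite{Sch} that $\sx^{\mathrm{red}}$ carries a continuous determinant of dimension $n$, compatible with the Hecke operators. Its residual representation is locally constant. Where that representation is irreducible, the determinant comes from the universal deformation \cite{Che}. This gives $\rho_U$ and property i. Fu \cite{Fu} compares finite-slope overconvergent cohomology with his derived eigenvarieties. Property ii is the assertion about Sen weights in McDonald's theorem on the points of those eigenvarieties \cite{McD}. See also \cite{IM} for the corresponding statement about completed cohomology. We do not use the triangulinity proved in \cite{McD}.

\subsection{Units}

Let $u_1,\dots,u_r$ be a basis of $\mathcal O_L^\times$ modulo torsion. Then $r_p(L)$ is the rank of the matrix $(\log_p\tau'(u_j))_{\tau',j}$, where $\tau'$ runs over the embeddings of $L$ in $\Qpb$. Leopoldt's conjecture for $L$ implies it for every subfield of $L$.

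\textbf{Theorem 2.3.1 (\cite[Theorem 1.1]{OAI}).} \emph{If finitely many $p$-adic logarithms of nonzero algebraic numbers are linearly independent over $\Q$, then they are algebraically independent over $\Q$.}

We recall the standard deduction of Leopoldt's conjecture. Let $a_1,\dots,a_s$ be a basis, modulo torsion, of the group generated by all the $\tau'(u_j)$. The $a_i$ are multiplicatively independent $p$-adic units, so their logarithms are linearly independent over $\Q$. Expressing each $\tau'(u_j)$ in this basis gives a matrix of linear forms in variables $Y_1,\dots,Y_s$ with integer coefficients. Fix a complex embedding and substitute $Y_i=\log|a_i|$. The result has rank $r$ by Dirichlet's theorem, so some $r\times r$ minor is a nonzero polynomial. By Theorem 2.3.1, that minor does not vanish at $Y_i=\log_pa_i$.

\section{Overconvergent cohomology at a noncritical point}

In this section $x$ is any noncritical cuspidal point, and no Galois representations are used. The image of $\T$ in $\End_E(C/\m C)$ is a finite commutative $E$-algebra. Choose $e\in\T$ which acts on $C/\m C$ as the projector onto $H^*(K^p,\scd_\lambda)_x$. Then $e$ takes the value $1$ at $x$, and the value $0$ at every other point of $\mathrm{Sp}\,\T_{\Omega,h}$ over $\lambda$.

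\subsection{Hecke eigenvalues along arcs}

An \emph{arc} through $x$ is a local $E$-algebra homomorphism $f:R\to E'[[s]]$, with $E'/E$ finite.

\textbf{Proposition 3.1.1.} \emph{Let $f$ be an arc with $f(\m)\subset(s^a)$. Then $f(T)\equiv\phi_x(T)\bmod s^a$ for every $T\in\T^p$.}

\emph{Proof.} Put $T'=e\cdot(T-\phi_x(T))$. By Proposition 2.1.1, $T'$ acts as zero on $C/\m C$. Apply Lemma A.1.i to $\widetilde{T'}$ and pass to cohomology. Since $\T_{\Omega,h}\otimes\Lambda$ acts faithfully on $H^*(C)$, we obtain an equation
\[
(T')^N+c_1(T')^{N-1}+\dots+c_N=0,\qquad c_j\in\m^j,
\]
in that ring, and hence in $R$.

Suppose that $f(T')$ has order $b<a$. After we apply $f$, the first term has order $Nb$. The term containing $c_j$ has order at least $ja+(N-j)b>Nb$. This is impossible, so $f(T')\in(s^a)$. Since $e$ is a unit in $R$, the proposition follows. $\square$

\subsection{The localized complex}

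\textbf{Proposition 3.2.1.} \emph{There is a direct summand $C_x$ of the complex $C$, concentrated in degrees $[q,q+l(\G)]$, such that $C_x/\m C_x=H^*(K^p,\scd_\lambda)_x$ and $H^*(C_x)$ is the $R$-component of $H^*(C)$. In particular, $H^*(C_x)$ is a faithful $R$-module.}

\emph{Proof.} Lemma A.1.ii gives a decomposition $C=C_0\oplus C_1$, stable under $\widetilde e$, with $\widetilde e\equiv j\bmod\m$ on $C_j$. Take $C_x=C_1$. Its reduction modulo $\m$ is as stated, so Proposition 2.1.1 gives the range of degrees. The element $e$ is invertible on $H^*(C_1)$ and topologically nilpotent on $H^*(C_0)$. It is a unit in $R$ and lies in the maximal ideal of every other local factor of $\T_{\Omega,h}\otimes\Lambda$. Hence $H^*(C_1)$ is the $R$-component. $\square$

\section{Galois representations}

\subsection{The annihilator of the units}

Let $\rho_0=\Ind_{G_L}^{G_F}\sigma$ be a continuous $n$-dimensional representation over $E$, unramified almost everywhere. Suppose that for each $\tau$ its Sen weights $h_{\tau,1},\dots,h_{\tau,n}$ are distinct elements of $E$. For $\tau'|\tau$, define $I(\tau')\subset\{1,\dots,n\}$ by
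\[
P_{\tau'}(\sigma)=\prod_{i\in I(\tau')}(Z-h_{\tau,i}).
\]
By \eqref{mackey}, the sets $I(\tau')$ with $\tau'|\tau$ partition $\{1,\dots,n\}$ into nonempty subsets.

Let $\mathfrak t$ be the $E$-vector space of all tuples $\xi=(\xi_{\tau,i})$. Define
\[
H_L=\Big\{\xi\in\mathfrak t\ \Big|\ \sum_\tau\sum_{\tau'|\tau}\Big(\sum_{i\in I(\tau')}\xi_{\tau,i}\Big)\log_p\tau'(u)=0\ \text{ for all }u\in\mathcal O_L^\times\Big\}.
\]
The map sending $\xi$ to its block sums $\big(\sum_{i\in I(\tau')}\xi_{\tau,i}\big)_{\tau'}$ is a surjection $\mathfrak t\to E^{\Hom(L,E)}$. Therefore $H_L$ has codimension $r_p(L)$ in $\mathfrak t$, and \eqref{dimW} gives
\begin{equation}\label{dimH}
\dim H_L=n[F:\Q]-r_p(L)=\dim\sw-\big(r_p(L)-r_p(F)\big).
\end{equation}

\subsection{First-order deformations}

\textbf{Proposition 4.2.1.} \emph{Let $\rho:G_{F,S}\to\GL_n(E[\epsilon])$ be any continuous lift of $\rho_0$, and write}
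\[
P_\tau(\rho)=\prod_{i=1}^n(Z-h_{\tau,i}-\epsilon\,\xi_{\tau,i}).
\]
\emph{Then $\xi\in H_L$.}

The factorization exists and is unique because the $h_{\tau,i}$ are distinct. No local condition is imposed on $\rho$.

\emph{Proof.} Write $\rho=(1+\epsilon c)\rho_0$, where $c$ is a continuous cocycle with values in $\End(\rho_0)$. By Mackey's formula, $\rho_0|G_L=\sigma\oplus\sigma'$ for some $\sigma'$. Accordingly
\[
c|G_L=c_1+c_2+c_3+c_4,
\]
where the $c_j$ are cocycles with values in $\End(\sigma)$, $\End(\sigma')$, $\Hom(\sigma,\sigma')$ and $\Hom(\sigma',\sigma)$, respectively.

Fix $\tau'|\tau$. For a continuous cocycle $b$ of $G_L$ with values in $\End(\rho_0)$, write the $\tau'$-Sen weights of $(1+\epsilon b)\rho_0|G_L$ as $h_{\tau,i}+\epsilon\,\xi_i(b)$. Put
\[
\Xi(b)=\sum_{i\in I(\tau')}\xi_i(b).
\]
Each $\xi_i$ is additive in $b$. To see this, consider $(1+\epsilon_1b_1+\epsilon_2b_2)\rho_0$ over $E[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$. Its Sen polynomial has a unique root lifting $h_{\tau,i}$. Now apply S1 to the three specializations $(\epsilon_1,\epsilon_2)=(\epsilon,0)$, $(0,\epsilon)$ and $(\epsilon,\epsilon)$.

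The lifts defined by $c_3$ and $c_4$ are block triangular with constant diagonal blocks. Their Sen polynomials are constant by S1, so $\Xi(c_3)=\Xi(c_4)=0$. The lift defined by $c_2$ has the constant lift of $\sigma$ as a direct summand, so $\Xi(c_2)=0$. By S2 and additivity,
\[
\sum_{i\in I(\tau')}\xi_{\tau,i}=\Xi(c_1).
\]
By S3, the right side multiplied by $\epsilon$ is the $\tau'$-Sen weight of the character
\[
\det\big((1+\epsilon c_1)\sigma\big)\cdot(\det\sigma)^{-1}=1+\epsilon\psi,\qquad\psi=\tr c_1.
\]
Here $\psi:G_L\to E$ is a continuous additive homomorphism, and it does not depend on $\tau'$.

Regard $\psi$ as a homomorphism on the id\`ele class group of $L$. Since $E$ is totally disconnected and torsion-free, $\psi$ is trivial at the infinite places. For a finite place $v\nmid p$, the group $\mathcal O_{L_v}^\times$ has an open subgroup of pro-order prime to $p$, so $\psi$ is trivial on it as well. As $\psi$ vanishes on principal id\`eles, every $u\in\mathcal O_L^\times$ satisfies
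\[
0=\sum_{v|p}\psi(\mathrm{Art}_{L_v}(u))=-\sum_\tau\sum_{\tau'|\tau}\Big(\sum_{i\in I(\tau')}\xi_{\tau,i}\Big)\log_p\tau'(u).
\]
The second equality follows from S4, applied to a power of $u$. Thus $\xi\in H_L$. $\square$

\section{Eigenvarieties}

\subsection{The upper bound}

\emph{Proof of Theorem 1.2.2.} The algebraic part of the weight of $x$ is dominant. Hence the numbers $h_{\tau,i}=k_{\tau,i}(x)+n-i$ are distinct for each $\tau$, and \S4 applies to $\rho_0=\rho_x$. Let $U$ and $\rho_U$ be as in Definition 1.2.1. Since $U$ is reduced, property ii of that definition and S1 give
\begin{equation}\label{senfamily}
P_\tau(\rho_U)=\prod_i(Z-h_{\tau,i}-\kappa_{\tau,i})\quad\text{in }\sco(U)[Z].
\end{equation}

Put $d=\dim H_L$. By \eqref{dimH}, it suffices to prove that $\dim R\le d$. Choose linear forms $t_1,\dots,t_d$ on $\mathfrak t$ whose restrictions form a basis of the dual of $H_L$. Evaluating them on the tuple $\kappa=(\kappa_{\tau,i})$ gives elements $t_j(\kappa)\in\m$.

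Suppose that $\dim R>d$. By Krull's theorem, $R/(t_1(\kappa),\dots,t_d(\kappa))$ has a quotient $B$ which is a one-dimensional domain. The normalization of $B$ is isomorphic to $E'[[s]]$ for some finite $E'/E$. We thus obtain an arc $f$ with $f(t_j(\kappa))=0$ for all $j$.

The ring $B$ is finite over $\Lambda$ and has positive dimension, so $f(\m)\neq0$. The $\kappa_{\tau,i}$ generate $\m$. There are therefore an integer $a\geq1$ and a \emph{nonzero} vector $\xi\in\mathfrak t\otimes E'$ with
\[
f(\kappa)\equiv s^a\xi\pmod{s^{a+1}}.
\]
By construction, $t_j(\xi)=0$ for all $j$.

Since $f$ kills nilpotent elements, it induces a homomorphism $\sco(U)\to E'[s]/(s^{a+1})$. This is a map of affinoid algebras, so it is continuous. Let $\rho_f$ be the image of $\rho_U$ under it. By Proposition 3.1.1 and the Chebotarev density theorem,
\[
\tr\rho_f\equiv\tr\rho_x\pmod{s^a}.
\]
A lift of an absolutely irreducible representation to an Artinian local ring is determined up to conjugacy by its trace \cite[Th\'eor\`eme 1]{Car}. After conjugating, we may therefore assume that $\rho_f\equiv\rho_x\bmod s^a$. Then $\rho_f$ takes values in the subring $E'\oplus E's^a\simeq E'[\epsilon]$.

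By S1 and \eqref{senfamily}, the $\tau$-Sen weights of this first-order lift are $h_{\tau,i}+\epsilon\,\xi_{\tau,i}$. Proposition 4.2.1, applied over $E'$, shows that $\xi\in H_L\otimes E'$. The $t_j$ are coordinates on that space and all vanish at $\xi$. So $\xi=0$, a contradiction. $\square$

\subsection{Monomial points}

\emph{Proof of Theorem 1.2.3.} Now $[L:F]=n$. Each complex place of $F$ has $n$ places of $L$ above it, and each real place has at least $\lceil n/2\rceil$. Leopoldt's conjecture for $L$ and $F$ therefore gives
\[
r_p(L)-r_p(F)=r(L)-r(F)\geq l(\G).
\]
By Theorem 1.2.2, every component through $x$ has dimension at most $\dim H_L\le\dim\sw-l(\G)$.

Newton's theorem \cite[Theorem 1.1.6]{Han} says that every such component has dimension at least $\dim\sw-l(x)$. Here $l(x)$ is the difference between the largest and smallest degrees in which $H^*(K^p,\scd_\lambda)_x$ is nonzero. We have $l(x)\le l(\G)$ by Proposition 2.1.1. This proves i, and shows that
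\[
\dim R=\dim H_L=\dim\Lambda-l(\G).
\]

The module $H^*(C_x)$ is faithful over $R$, so its support in $\mathrm{Spec}\,\Lambda$ has codimension $l(\G)$. By Lemma A.2, it is concentrated in degree $q+l(\G)$, and $\mathcal M=H^{q+l(\G)}(C_x)$ is Cohen--Macaulay over $\Lambda$. As $R$ is finite over $\Lambda$, it is also Cohen--Macaulay over $R$. The modules $H^i(C_x)$ are the completed stalks at $x$ of the overconvergent cohomology sheaves, so ii follows.

Under the hypothesis of iii, the quotient $\mathcal M/\m\mathcal M=H^{q+l(\G)}(K^p,\scd_\lambda)_x$ is one-dimensional. Hence $\mathcal M$ is a cyclic $\Lambda$-module, and $\Lambda\to\End_\Lambda(\mathcal M)$ is surjective. Since $R$ acts faithfully on $\mathcal M$, the map $\Lambda\to R$ is surjective too. Thus the tangent space of $\sx^{\mathrm{red}}$ at $x$ injects into $\mathfrak t$.

A tangent vector is a homomorphism $\sco(U)\to E[\epsilon]$, and it gives a first-order lift of $\rho_x$. Its image in $\mathfrak t$ lies in $H_L$, by \eqref{senfamily} and Proposition 4.2.1. But the tangent space has dimension at least $\dim R=\dim H_L$. It is therefore equal to $H_L$, and $\sx^{\mathrm{red}}$ is smooth at $x$. $\square$

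\emph{Proof of Theorem 1.1.2.} Combine Theorem 2.2.1 and Theorem 1.2.3.i. $\square$

\textbf{Corollary 5.2.1.} \emph{In the situation of Theorem 1.2.3, there is a Zariski-open neighborhood $\sx'$ of $x$ such that every irreducible component of $\sx$ meeting $\sx'$ has dimension $\dim\sw-l(\G)$.}

\emph{Proof.} The irreducible components form a locally finite family of closed subspaces. Remove those which do not contain $x$. $\square$

\subsection{Examples in every rank}

Let $F$ and $p$ be as in Theorem 1.1.2, with $p$ odd, and let $n\ge2$. We construct points to which that theorem applies.

Choose a totally real cyclic field $L_0$ of degree $n$, linearly disjoint from $F$, in which $p$ splits completely. Then $L=FL_0$ is a CM field. Choose an algebraic Hecke character $\chi$ of $L$, unramified above $p$, whose infinity type $(a_{\tau'})$ consists of distinct multiples of $p-1$ with $a_{\tau'}+a_{\tau'c}=0$.

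Take a place $v\nmid2p$ of $F$ which splits completely in $L$ and above which $\chi$ is unramified. Twist $\chi$ by a quadratic character which is unramified above $p$ and ramified at exactly one place above $v$. The $n$ conjugates of $\overline\chi$ are then distinct, so $\overline\rho=\Ind\overline\chi$ is irreducible.

By the choice of infinity type, $\overline\rho$ is unramified above $p$. The Galois closure over $\Q$ of the field it cuts out is thus unramified at $p$, and so is linearly disjoint from $\Q(\zeta_p)$. A prime $\ell\not\equiv1\bmod p$ which splits completely in this closure shows that $\overline\rho$ is decomposed generic.

Automorphic induction \cite{AC} gives a cuspidal cohomological representation of regular weight with Galois representation $\Ind\chi$. It is ordinary, since $p$ splits completely in $L$. Its slope-zero refinement is noncritical by \cite[Theorem 3.2.5]{Han}. If $F/\Q$ is abelian then so is $L/\Q$, and Brumer's theorem applies.

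\subsection{Non-CM forms}

\emph{Proof of Theorem 1.1.3.} Take $n=2$, and take $K^p$ of level $K_1(N\mathcal O_F)$. The prime $p$ is split in $F$ and inert in $M$, so $L=FM$ is a quadratic extension of $F$. The representation $\rho_g|G_F$ is induced from a character of $G_L$.

We first check the residual hypotheses. Up to duality, inertia at $p$ acts on $\overline\rho_g$ by $\omega_2^{k-1}\oplus\omega_2^{p(k-1)}$, where $\omega_2$ is a fundamental character of level two. Since $(p+1)\nmid(k-1)$, the restriction of $\overline\rho_g$ to $G_{\Q_p}$ is irreducible. As $p$ splits in $F$, the representation $\overline\rho_g|G_F$ is irreducible as well.

Let $\gamma\in G_F$ lift a generator of tame inertia at $p$. The ratio of the eigenvalues of $\overline\rho_g(\gamma)$ has order dividing $p+1$. The value of the mod $p$ cyclotomic character at $\gamma$ has order $p-1$, which does not divide $p+1$ because $p\ge5$. Choose a prime $\ell$ whose Frobenius class is that of $\gamma$ in the compositum of $F(\zeta_p)$ and the field cut out by $\overline\rho_g$. This prime shows that $\overline\rho_g|G_F$ is decomposed generic.

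We next need a criterion for noncriticality. A classical point of parallel weight $(k'-2,0)$ is noncritical if its $U_v$-eigenvalue has valuation less than $k'-1$ for every $v|p$. This follows from Urban's spectral sequence \cite[\S4]{Urb}, recalled in the proof of \cite[Theorem 3.2.5]{Han}. Consider a term indexed by a Weyl group element which is nontrivial at $v$. On that term $U_v$ acts as $p^{k'-1}$ times an operator with integral eigenvalues, so the term vanishes after localization.

Since $a_p(g)=0$, both roots of the Hecke polynomial of $g$ at $p$ have valuation $(k-1)/2$. Fix one of them, $\alpha$. The base change of $g$ to $F$ exists by \cite{AC}, and it is cuspidal because its Galois representation is irreducible. Refine it by $\alpha$ at every $v|p$. The resulting point $x$ is noncritical by the criterion above, so Theorem 1.1.2 applies. Let $\sx'$ be the neighborhood given by Corollary 5.2.1.

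By Coleman's theorems \cite{Col1,Col2}, for large $j$ there are classical refined cuspidal eigenforms $g_j$ of tame level $N$, weight $k_j=k+(p-1)p^j$ and slope $(k-1)/2$, whose eigenvalues converge to those of $(g,\alpha)$. For large $j$ the slope is different from $(k_j-2)/2$, so $g_j$ is old at $p$. A CM form of weight $k_j$ and level prime to $p$ has slopes in $\{0,(k_j-1)/2,k_j-1\}$. Hence $g_j$ does not have complex multiplication.

The base change of $g_j$ gives a cuspidal point $x_j$ of regular weight, and $x_j$ is noncritical by the same criterion. It is strongly interior, because eigenpackets in the boundary cohomology of $\GL_2$ have reducible Galois representations.

The weights of the $x_j$ tend to that of $x$, and their slopes are constant. So $x_j\in\mathrm{Sp}\,\T_{\Omega,h}$ for large $j$. The algebra $\T_{\Omega,h}$ is spanned over $\sco(\Omega)$ by finitely many Hecke operators, whose values at $x_j$ tend to their values at $x$. The same is then true of every element of $\T_{\Omega,h}$. Apply this to a function which vanishes on the complement of $\sx'$ and does not vanish at $x$. It follows that $x_j\in\sx'$ for all large $j$. $\square$

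\appendix

\section{Some commutative algebra}

Let $(\Lambda,\m)$ be a complete Noetherian local ring, and let $C$ be a bounded complex of finite free $\Lambda$-modules.

\textbf{Lemma A.1.} \emph{Let $u$ be a chain endomorphism of $C$.}
\begin{description}
\item[i.] \emph{If $u\equiv0\bmod\m$, then $u^N+c_1u^{N-1}+\dots+c_N=0$ for some $N$ and some $c_j\in\m^j$.}
\item[ii.] \emph{If $u^2\equiv u\bmod\m$, then there is a $u$-stable decomposition of complexes $C=C_0\oplus C_1$ with $u\equiv j\bmod\m$ on $C_j$.}
\end{description}

\emph{Proof.} Let $Q$ be the characteristic polynomial of $u$ on the free module $\bigoplus_iC^i$, so that $Q(u)=0$. In case i, the $j$th coefficient of $Q$ is a signed sum of $j\times j$ minors of a matrix with entries in $\m$.

In case ii, Hensel's lemma gives a factorization $Q=Q_0Q_1$ into coprime monic polynomials, with $Q_j$ congruent modulo $\m$ to a power of $Z-j$. The subcomplexes $C_j=\ker Q_j(u)$ have direct sum $C$. On $C_j/\m C_j$ the operator $u$ is idempotent and $u-j$ is nilpotent, so $u=j$ there. $\square$

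\textbf{Lemma A.2 (\cite[Lemma 6.2]{CG}).} \emph{Suppose that $\Lambda$ is regular, that $C$ is concentrated in degrees $[q,q+l]$, and that $H^*(C)\neq0$. Then the support of $H^*(C)$ has codimension at most $l$. If the codimension equals $l$, then $H^i(C)=0$ for $i<q+l$, and $H^{q+l}(C)$ has depth $\dim\Lambda-l$.}

\end{document}
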